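\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Optimal stability range for VP-MCF]{The optimal range of first-order stability of spheres under volume-preserving mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a closed hypersurface of $\R^{n+1}$ that lies within relative distance $\eps_0$ of a round sphere and whose normal makes an angle at most $\theta_0<\pi/2$ with the radial direction. We prove that its volume-preserving mean curvature flow is smooth for all times and converges exponentially to a sphere as soon as the product $\eps_0\tan\theta_0$ is small. In particular, the angle may be arbitrarily close to $\pi/2$. The centre moves by an amount linear in $\eps_0$, and we find the asymptotically best constant. The stability result holds around every geodesic sphere of every simply connected space form.

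For $n\ge2$ the condition is optimal up to a dimensional constant: whenever $\eps_0\tan\theta_0$ is large, some admissible hypersurface develops unbounded curvature in finite time. The singularity is driven by the nonlocal term.
\end{abstract}

\maketitle

\section{Introduction and main results}

Round spheres are stable equilibria of the volume-preserving mean curvature flow. It is natural to ask which perturbations flow smoothly back to a sphere when only their height and their slope are known. Cabezas-Rivas and Sinestrari \cite{CRS} recently showed that it is enough for both to be small. We show that the decisive quantity is their product.

Let $X_0:M\to\R^{n+1}$ be a smooth embedding of a closed connected $n$-manifold, whose image $M_0$ bounds a domain $\Omega_0$ and has outward unit normal $\nu_0$. Write $\omega_k$ for the volume of the unit ball of $\R^k$, and define $R_0$ by $\operatorname{vol}(\Omega_0)=\omega_{n+1}R_0^{n+1}$. Let $r$ be the distance from the origin. As in \cite{CRS}, we assume that for some $\eps_0\in(0,1)$ and $\theta_0\in(0,\pi/2)$
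\begin{align}
R_0(1-\eps_0)\le r&\le R_0(1+\eps_0)&&\text{on }M_0,\label{annulus}\\
\langle\nu_0,\partial_r\rangle&\ge\cos\theta_0&&\text{on }M_0.\label{angle}
\end{align}
The second condition says that $M_0$ is the radial graph of a function $\rho_0$ on $\Sn$ with $|\nabla\log\rho_0|\le\tan\theta_0$. The hypersurfaces $M_t=X(M,t)$ evolve by
\begin{equation}\label{flow}
\partial_tX=(h-H)\nu,\qquad h(t)=\frac1{|M_t|}\int_{M_t}H\,d\mu_t,\qquad X(\cdot,0)=X_0,
\end{equation}
where the mean curvature $H$ is positive on round spheres.

\begin{thm}\label{thm:main}
For every $n\ge1$ and $\eta>0$ there is $\delta=\delta(n,\eta)>0$ such that, if $M_0\subset\R^{n+1}$ satisfies \eqref{annulus} and \eqref{angle} with
\[
\eps_0\tan\theta_0\le\delta,
\]
then the following hold.
\begin{enumerate}
\item[\rm(a)] The smooth solution of \eqref{flow} exists for all $t\ge0$.
\item[\rm(b)] On $M\times[0,\infty)$ we have $\inf\langle\nu,\partial_r\rangle>0$, and the curvature is bounded.
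\item[\rm(c)] $M_t$ is strictly convex for $t\ge\eta R_0^2$.
\item[\rm(d)] $M_t$ converges to a sphere $\partial B_{R_0}(p_\infty)$, exponentially in every $C^m$ norm.
\item[\rm(e)] The limiting centre satisfies
\[
r(p_\infty)\le\Big(\frac{2\omega_n}{\omega_{n+1}}+\eta\Big)\eps_0R_0.
\]
\end{enumerate}
\end{thm}

The constant $2\omega_n/\omega_{n+1}$ cannot be lowered (Remark~\ref{rem:centre}). Our second theorem shows that, apart from the value of $\delta$, the hypothesis cannot be weakened either.

\begin{thm}[Optimality]\label{thm:sing}
For every $n\ge2$ there is $\Gamma_n<\infty$ such that, for all $\eps_0\in(0,1)$ and $\theta_0\in(0,\pi/2)$ with
\[
\eps_0\tan\theta_0\ge\Gamma_n,
\]
there is a smooth $M_0\subset\R^{n+1}$ satisfying \eqref{annulus} and \eqref{angle} whose curvature becomes unbounded in finite time under \eqref{flow}.
\end{thm}

Theorem~\ref{thm:main} is deduced from a statement with an explicit constant, valid in the simply connected space form $N_K^{n+1}$ of curvature $K\in\{-1,0,1\}$. There $r$ denotes the distance from a point $o$, and $R_0$ is the radius of a geodesic ball with the volume of $\Omega_0$. Let $s_K(r)$ be $\sinh r$, $r$ or $\sin r$ for $K=-1$, $0$ or $1$, and let $c_K=s_K'$.

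\begin{thm}[Space forms]\label{thm:sf}
Let $n\ge1$, $K\in\{-1,0,1\}$ and $R_0>0$, with $R_0<\pi$ if $K=1$. Let $\eta>0$, and let $\Lambda>0$ satisfy
\[
\Lambda R_0|c_K(R_0)|<s_K(R_0).
\]
There is $\eps_*=\eps_*(n,K,R_0,\Lambda,\eta)>0$ such that, if $M_0\subset N_K^{n+1}$ satisfies \eqref{annulus} and \eqref{angle} with
\begin{equation}\label{hyp}
\eps_0\le\min\{\eps_*,\,\Lambda\cos\theta_0\},
\end{equation}
then {\rm(a)}, {\rm(b)}, {\rm(d)} and {\rm(e)} hold, the limit being a geodesic sphere. For $t\ge\eta R_0^2$, all principal curvatures of $M_t$ are within $\eta$ of $c_K(R_0)/s_K(R_0)$.
\end{thm}

For small $\eta$, the last assertion gives strict convexity if $c_K(R_0)>0$, and strict horospherical convexity if $K=-1$. In Euclidean space every $\Lambda<1$ is allowed. Thus, if $\bar\eps_n(\theta_0)$ is the supremum of those $\eps_0$ for which \eqref{annulus} and \eqref{angle} imply smooth convergence to a sphere in $\R^{n+1}$, then
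\[
1\le\liminf_{\theta_0\to\pi/2}\frac{\bar\eps_n(\theta_0)}{\cos\theta_0}
\le\limsup_{\theta_0\to\pi/2}\frac{\bar\eps_n(\theta_0)}{\cos\theta_0}\le\Gamma_n
\qquad(n\ge2).
\]
We do not determine the exact values of these two limits, and we prove optimality only for $K=0$.

\subsection*{Relation to previous work and main novelty}

Convex initial data converge to spheres by the theorems of Gage \cite{Gage} and Huisken \cite{Hu}; see \cite{CM} for horospherically convex data in hyperbolic space. Without convexity, stability was proved for perturbations that are small in $h^{1+\alpha}$ \cite{ES}, under integral curvature pinching \cite{Li}, and in $\mathbb S^{n+1}$ for perturbations that are small in $h^{2+\alpha}$ \cite{Ha}.

Under first-order assumptions, Kim and Kwon \cite{KK} obtained convergent viscosity solutions from sets with a reflection property. The result closest to ours is \cite[Theorem 1.1]{CRS}. It gives smooth convergence when $\eps_0+\theta_0$ is small, with $|p_\infty|\le(2\theta_0+\sqrt{\eps_0})R_0$. The same paper treats hyperbolic space, an open hemisphere and Lipschitz data. Kwon and Liu \cite{KL} prove stability of flat flows, again for small Lipschitz norm, when $n\le6$. For $n\le2$, Arya, Jeon and Julin \cite{AJJ} show that flat flows with perimeter below that of two balls are eventually smooth, which leaves room for earlier singularities.

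The papers \cite{KK,CRS,KL} rest on Alexandrov reflection. The reflection threshold of \cite[Proposition 3.1]{CRS} exceeds $R_0$ once $\eps_0\ge\cos^2\theta_0$, well inside the range \eqref{hyp}. We make no use of reflection.

Singular flows that start $C^0$-close to a sphere can be obtained by attaching a small bubble through a thin neck, as noted in \cite{CRS}. The point of Theorem~\ref{thm:sing} is to produce a singularity from a radial graph whose slope has the smallest possible order. The restriction $n\ge2$ is necessary. Indeed, every arc of a star-shaped plane curve has total curvature greater than $-\pi$, and such curves converge to circles by Dittberner's theorem \cite{Di}; see also \cite{GZZ}.

\subsection*{Strategy of the proof}

Take $K=0$ and $R_0=1$. For steep data there is no useful pointwise bound on $h$. However, the volume constraint gives $|\int_0^th|\le(1+o(1))\eps_0$ for $t=O(\eps_0^2)$. We therefore work with the support function and the height of the parallel hypersurface at distance about $-\int_0^th$, whose evolution equations do not contain $h$. Parallel sets are used to absorb a rough forcing term in the definition of viscosity solutions in \cite{KK}, and a related shift appears in \cite{AJJ}. When $\cos\theta_0>\eps_0$, with a fixed margin, the flow stays star-shaped for a time of order $\eps_0^2$. On this time scale diffusion converts small height into small slope, much as in the estimates of Andrews and Clutterbuck \cite{AC} for local equations.

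Next we show that any positive lower bound for the support function controls the curvature. For this we combine a weighted maximum principle in the manner of \cite{Tso,EH,CRS} with an $L^2$ bound in time for $h$, obtained as in Lambert and M\"ader-Baumdicker \cite{LM}. Convergence and the estimate for the centre follow by linearizing and iterating.

The singular examples are balls covered by a layer of thickness $\eps$, pierced by many holes of radius $w=\eps/\log(1/\eps)$. The walls of the holes carry most of the area and force $h$ to be of order $-1/w$ on average. Elsewhere we place a spike, with height and radius of order $\eps$, that widens slightly outwards. The forcing erodes it in a time of order $\eps^2/\log(1/\eps)$. This is too short for diffusion from its ends to undo the widening, and a thin neck forms.

\subsection*{Organization of the paper}

Section~\ref{sec:pre} fixes the notation. The gradient estimate is proved in Section~\ref{sec:C1} and the curvature estimate in Section~\ref{sec:curv}, in all space forms at once. Section~\ref{sec:conv} contains the proofs of Theorems~\ref{thm:sf} and~\ref{thm:main}, and an extension to Lipschitz data. Theorem~\ref{thm:sing} is proved in Section~\ref{sec:sing}.

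\section{Notation, conventions and preliminary results}\label{sec:pre}

We write $D$ for the ambient connection, $\nabla$ and $\Delta$ for the connection and the Laplacian of $M_t$, and $A$ for the Weingarten operator, with eigenvalues $\kappa_i$. Put $\cL=\partial_t-\Delta$. The restriction to $M_t$ of an ambient function $F(x,t)$ satisfies
\begin{equation}\label{ambient}
\cL F=F_t+h\langle DF,\nu\rangle-\tr_{M_t}D^2F.
\end{equation}
Differential inequalities for spatial maxima and minima hold for almost every time.

We use the following standard facts \cite{Hu,CM}. Problem \eqref{flow} has a unique maximal solution by smooth immersions, which can be continued as long as $|A|$ stays bounded. A bound for $|A|$ on $[t_0,t_1]$ gives bounds for all $|\nabla^mA|$ on $[t_0+\tau,t_1]$ for each $\tau>0$. It gives such bounds on all of $[t_0,t_1]$ in terms of the values at $t_0$. The enclosed volume is constant, and
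\begin{equation}\label{diss}
\frac d{dt}|M_t|=-\|h-H\|_{L^2(M_t)}^2.
\end{equation}

Until the end of Section~\ref{sec:conv} we abbreviate $s=s_K$ and $c=c_K$, and set
\[
\Phi(r)=\int_0^rs,\qquad s_0=s(R_0),\qquad c_0=c(R_0),\qquad h_0=nc_0/s_0.
\]
Then $c=1-K\Phi$, $c^2+Ks^2=1$, and the Hessian of $\Phi(r)$ is $c(r)$ times the metric. The support function is $u=s(r)\langle\partial_r,\nu\rangle$. We have
\begin{equation}\label{mink}
|\nabla\Phi(r)|^2=s(r)^2-u^2,\qquad\int_{M_t}Hu\,d\mu_t=n\int_{M_t}c(r)\,d\mu_t.
\end{equation}

\begin{lemma}[Evolution equations]\label{lem:evol}
Let $Q=|A|^2u-2c(r)H$. Under \eqref{flow},
\begin{enumerate}
\item[\rm(a)] $\cL\Phi(r)=hu-nc(r)$;
\item[\rm(b)] $\cL u=hc(r)+Q$, and $Q\ge-nc(r)^2/u$ wherever $u>0$;
\item[\rm(c)] $\cL|A|^2=-2|\nabla A|^2+2|A|^2(|A|^2-nK)+4KH^2-2h(\tr A^3+KH)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is a case of \eqref{ambient}. The identities in (b) and (c) are standard; see \cite{CM} or \cite[Section 6.3]{CRS}. The inequality is the sum over $i$ of $\kappa_i^2u-2c(r)\kappa_i\ge-c(r)^2/u$.
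\end{proof}

As long as $u$ stays positive, the radial projection of $M_t$ to the unit sphere $(\Sn,\sigma)$ of $T_oN_K^{n+1}$ is a covering of degree one. Hence $M_t=\{\exp_o(\rho(\vartheta,t)\vartheta):\vartheta\in\Sn\}$, with
\begin{equation}\label{graph}
u=\frac{s(\rho)^2}{\sqrt{s(\rho)^2+|\nabla^\sigma\rho|^2}},\qquad
d\mu_t=\frac{s(\rho)^{n+1}}u\,d\sigma,\qquad
\partial_t\rho=(h-H)\frac{s(\rho)}u.
\end{equation}

\section{$C^1$-control along the flow via parallel hypersurfaces}\label{sec:C1}

Fix $n,K,R_0,\Lambda$ as in Theorem~\ref{thm:sf}; constants may depend on them without mention. Assume \eqref{annulus}, \eqref{angle} and $\eps_0\le\Lambda\cos\theta_0$, and put $\eps=\eps_0R_0$. Fix also $T\ge1$, and let $I$ be the largest subinterval of $[0,T]$ containing $0$ on which the solution exists and $u>0$. Throughout, $\eps$ is small depending on $T$.

\subsection{Radial control and the integral of the nonlocal term}

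Set
\[
b(t)=\int_0^t(h-h_0),\qquad\mu=2n/s_0^2.
\]

\begin{lemma}\label{lem:radial}
For $t\in I$,
\[
\max_{M_t}|r-R_0|\le\osc_{M_t}r\le2\eps e^{\mu t},\qquad|b(t)|\le\eps(2e^{\mu t}-1).
\]
\end{lemma}

\begin{proof}
Let $r_+$ and $r_-$ be the maximum and the minimum of $r$ on $M_t$. The volume constraint gives $r_-\le R_0\le r_+$. Where $r=r_+$ we have $\nu=\partial_r$ and $H\ge nc(r_+)/s(r_+)$, and the reverse inequality holds at $r_-$. Since $(c/s)'=-s^{-2}$, as long as $s^2\ge s_0^2/2$ on $[r_-,r_+]$ we get
\[
r_+'\le b'+\mu(r_+-R_0),\qquad r_-'\ge b'-\mu(R_0-r_-).
\]
Subtracting gives $r_+-r_-\le2\eps e^{\mu t}$, so for small $\eps$ the condition on $s$ holds on all of $I$. Integrating the first inequality gives
\[
0\le r_+-R_0\le\eps+b+2\eps(e^{\mu t}-1).
\]
This is the lower bound for $b$. The upper bound follows in the same way from the second inequality.
\end{proof}

\subsection{Elimination of the nonlocal term}

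Define on $M_t$
\[
U=c(b)u-s(b)c(r),\qquad Y=c(b)\Phi(r)-s(b)u+\Phi(b)-\Phi(R_0).
\]
These are the values of $u$ and $\Phi(r)-\Phi(R_0)$ on the parallel hypersurface at signed distance $-b$. That hypersurface may be singular, but $U$ and $Y$ are smooth functions on $M_t$. By Lemma~\ref{lem:radial}, $U=u+O(\eps)$ on $I$, and there is a constant $\Xi$, independent of $T$, such that $|Y|\le\Xi\eps$ for $t\le1$.

\begin{lemma}\label{lem:UY}
We have $\nabla\Phi(r)=c(b)\nabla Y+s(b)\nabla U$, and
\begin{align*}
\cL U&=c(b)Q+h_0\big(c(b)c(r)+Ks(b)u\big)-nKs(b)c(r),\\
\cL Y&=-s(b)Q+h_0U-nc(b)c(r).
\end{align*}
\end{lemma}

\begin{proof}
The first identity follows from $\nabla U=c(b)\nabla u+Ks(b)\nabla\Phi(r)$ and $\nabla Y=c(b)\nabla\Phi(r)-s(b)\nabla u$. By Lemma~\ref{lem:evol} and $c=1-K\Phi$,
\begin{align*}
\cL U&=c(b)\big(hc(r)+Q\big)+Ks(b)\big(hu-nc(r)\big)-b'\big(c(b)c(r)+Ks(b)u\big),\\
\cL Y&=c(b)\big(hu-nc(r)\big)-s(b)\big(hc(r)+Q\big)-b'U.
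\end{align*}
Substituting $b'=h-h_0$ cancels every term containing $h$.
\end{proof}

We compare $U$ with functions of the rescaled height $Y/\eps$ and of rescaled time.

\begin{lemma}[Comparison]\label{lem:comp}
Let $\gamma,\bar\tau>0$, and let $\phi(\xi,\tau)$ be smooth on $[-\Xi,\Xi]\times[0,\bar\tau]$, with $|\phi_\xi|\le\frac14$, $\phi_{\xi\xi}\ge0$, and
\begin{equation}\label{subsol}
\phi_\tau<\tfrac14(s_0^2-\phi^2)\phi_{\xi\xi}\qquad\text{wherever }\phi\ge0.
\end{equation}
Let $\eps$ be small depending on $\gamma$ and $\phi$. Suppose that $u\ge\gamma\eps$ on an interval $[t_0,t_1]\subset I\cap[0,\eps]$ of length at most $\bar\tau\eps^2$. If
\[
U>\phi\big(Y/\eps,(t-t_0)/\eps^2\big)
\]
holds at $t=t_0$, then it holds on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
Consider a first point of equality. There $\nabla U=\eps^{-1}\phi_\xi\nabla Y$, so
\[
\nabla\Phi(r)=\Theta\nabla Y,\qquad\Theta:=c(b)+\eps^{-1}s(b)\phi_\xi.
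\]
Lemma~\ref{lem:radial} gives $|b|\le\frac32\eps$, and hence $\frac12\le\Theta\le2$. By \eqref{mink} and $u=\phi+O(\eps)$,
\[
|\nabla Y|^2\ge\tfrac14(s_0^2-\phi^2)-C\eps.
\]
Using Lemma~\ref{lem:UY} and $Q\ge-C/(\gamma\eps)$, we find
\begin{align*}
0\ge\eps^2\cL(U-\phi)&\ge\eps^2\Theta Q-\phi_\tau+\phi_{\xi\xi}|\nabla Y|^2-C\eps\\
&\ge\tfrac14(s_0^2-\phi^2)\phi_{\xi\xi}-\phi_\tau-C'\eps,
\end{align*}
where $C'$ depends on $\gamma$ and $\phi$. At this point $\phi=U\ge-C\eps$. By compactness, \eqref{subsol} holds with a fixed positive margin on $\{\phi\ge-C\eps\}$ when $\eps$ is small. This is a contradiction.
\end{proof}

\subsection{Decay of the tilt}

\begin{prop}\label{prop:tilt}
There are $\gamma>0$ and $\tau_*=\tau_*(T)$ such that, for small $\eps$,
\[
u\ge\gamma\eps\quad\text{for }t\in I,\qquad u\ge s_0/2\quad\text{for }t\in I,\ t\ge\tau_*\eps^2.
\]
\end{prop}

\begin{proof}
All times below are understood to lie in $I$. Define $\gamma>0$ by
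\[
5\gamma=\frac{s_0}{\Lambda R_0}-|c_0|.
\]

\emph{Step 1: a short interval of star-shapedness.} At $t=0$,
\[
U=u\ge s(r)\cos\theta_0\ge(|c_0|+4\gamma)\eps.
\]
While $u\ge\gamma\eps$, Lemmas~\ref{lem:evol} and~\ref{lem:UY} give $\cL U\ge-C_0/\eps$. So $U\ge(|c_0|+3\gamma)\eps$ if in addition $t\le\tau_1\eps^2$, where $\tau_1=\gamma/C_0$. For such times Lemma~\ref{lem:radial} gives $|s(b)c(r)|\le|c_0|\eps+C\eps^2$, and therefore $u\ge2\gamma\eps$. By continuity, $u\ge2\gamma\eps$ for all $t\le\tau_1\eps^2$.

\emph{Step 2: a lower bound independent of $\eps$.} On $[-\Xi,\Xi]\times[0,\tau_1]$ take
\[
\phi=a\big(e^{\lambda(\xi-\Xi)+s_0^2\lambda^2\tau/8}-1\big).
\]
Here $\lambda>16\Xi/(s_0^2\tau_1)$, and $a>0$ is so small that $|\phi|\le s_0/2$ and $|\phi_\xi|\le\frac14$. Since $\phi_\tau=\frac18s_0^2\phi_{\xi\xi}$, condition \eqref{subsol} holds. Moreover $\phi(\cdot,0)\le0$, and $\phi(\cdot,\tau_1)\ge3u_1$ for a constant $u_1>0$. Lemma~\ref{lem:comp} gives $U\ge3u_1$ at $t=\tau_1\eps^2$.

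\emph{Step 3: the tilt becomes small.} Fix $\tau_2>0$ and put $\tau_*=\tau_1+\tau_2$. While $u\ge u_1$ we have $\cL U\ge-C$. Hence $u\ge2u_1$ on $[\tau_1\eps^2,\tau_*\eps^2]$ for small $\eps$. On this interval we apply Lemma~\ref{lem:comp} with
\[
\phi=s_0-\frac{s_0\tau_0+4(\Xi^2-\xi^2)/s_0}{\tau+\tau_0},\qquad\tau_0=\frac{32\Xi}{s_0}.
\]
This function satisfies $\phi(\cdot,0)\le0$, $\phi<s_0$, $|\phi_\xi|\le\frac14$ and $\phi_{\xi\xi}>0$. Also $\phi_\tau=\frac18s_0(s_0-\phi)\phi_{\xi\xi}$, which gives \eqref{subsol}. Thus $U\ge s_0-C/\tau_2$ at $t=\tau_*\eps^2$, with $C$ independent of $\tau_2$ and $T$.

\emph{Step 4: the tilt stays small.} While $u\ge s_0/2$, Lemmas~\ref{lem:radial} and~\ref{lem:UY} give
\[
\cL(s_0-U)\le nc_0^2\Big(\frac1u-\frac1{s_0}\Big)+C_T\eps\le C|s_0-U|+C_T\eps.
\]
Hence $s_0-U\le e^{CT}(C/\tau_2+C_T\eps)$. Choose $\tau_2$ large depending on $T$, and then $\eps$ small. We obtain $u\ge3s_0/4$, and the assertion follows by continuity.
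\end{proof}

\section{Curvature control under the flow}\label{sec:curv}

The next estimate requires no smallness.

\begin{prop}\label{prop:curv}
Suppose that for $t\in[t_0,t_1]\subset[0,T]$ the solution is a radial graph with $r\le R_0+1$ and $u\ge u_*>0$. Then, for $t_0<t\le t_1$,
\[
\max_{M_t}|A|^2\le C\min\Big\{1+\max_{M_{t_0}}|A|^2,\ \frac1{t-t_0}\Big\},\qquad C=C(n,K,R_0,u_*,T).
\]
\end{prop}

\begin{proof}
By \eqref{graph} and $s(\rho)\ge u\ge u_*$, the area lies between two positive constants. By \eqref{mink},
\[
h\int_{M_t}u\,d\mu_t=n\int_{M_t}c(r)\,d\mu_t+\int_{M_t}(h-H)u\,d\mu_t.
\]
So $|h|\le C+C\|h-H\|_{L^2(M_t)}$, and \eqref{diss} yields
\begin{equation}\label{hL2}
\int_{t_0}^{t_1}(1+h^2)\,dt\le C.
\end{equation}

Let $g=(1+|A|^2)^{1/2}$. Since $|\nabla g|\le|\nabla A|$, Lemma~\ref{lem:evol} gives
\[
\cL g\le|A|^2g+C(1+|h|)g^2,\qquad\cL u\ge|A|^2u-C(1+|h|)g.
\]
The function $Z=g/(u-u_*/2)$ is comparable to $g$. At a spatial maximum of $Z$,
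\begin{align*}
\frac{\cL Z}Z=\frac{\cL g}g-\frac{\cL u}{u-u_*/2}
&\le-\frac{u_*}{2u-u_*}|A|^2+C(1+|h|)g\\
&\le-C^{-1}Z^2+C(1+h^2).
\end{align*}
Therefore $v=(\max_{M_t}Z)^{-2}$ satisfies $v'\ge C^{-1}-C(1+h^2)v$. Integrating and using \eqref{hL2}, we obtain $v(t)\ge C^{-1}(v(t_0)+t-t_0)$.
\end{proof}

\begin{cor}\label{cor:smooth}
In the setting of Section~\ref{sec:C1}, let $t_1\in(0,1]$, and let $\eps$ be small depending on $t_1$ and $T$. Then $I=[0,T]$, and for every $m$
\begin{equation}\label{Cm}
\|\rho(\cdot,t)-R_0\|_{C^m(\Sn)}\le C(m,t_1,T)\,\eps^{3/4}\qquad\text{for }t_1\le t\le T.
\end{equation}
\end{cor}

\begin{proof}
By Propositions~\ref{prop:tilt} and~\ref{prop:curv}, on $I$ we have $u\ge\gamma\eps$ and the curvature is bounded. So $I$ is both open and closed in $[0,T]$. Now assume $\tau_*\eps^2\le t_1/4$, and apply Proposition~\ref{prop:curv} on $[t_1/4,T]$ with $u_*=s_0/2$. This bounds $|A|$ on $[t_1/2,T]$ independently of $\eps$ and $M_0$. All derivatives of $A$, and hence of $\rho$, are then uniformly bounded on $[t_1,T]$. We conclude by Lemma~\ref{lem:radial} and the interpolation inequality $\|f\|_{C^m}\le C\|f\|_{C^0}^{3/4}\|f\|_{C^{4m}}^{1/4}$.
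\end{proof}

\section{Long-time existence and exponential convergence}\label{sec:conv}

\begin{prop}[Improvement of the annulus]\label{prop:improve}
Given $t_1\in(0,1]$ and $q\in(0,\frac12]$, there are $T_0\ge2$ and $\eps_*>0$ with the following property. Under \eqref{annulus}, \eqref{angle} and \eqref{hyp}, the conclusions of Corollary~\ref{cor:smooth} hold with $T=T_0+1$. Moreover, $M_{T_0}$ satisfies \eqref{annulus} and \eqref{angle}, with parameters $q\eps_0$ and $\pi/3$, about a point $o'$ such that
\[
\dist(o,o')\le\frac{2\omega_n}{\omega_{n+1}}e^{\mu t_1}\eps.
\]
\end{prop}

\begin{proof}
Let $f=\rho-R_0$ and $\mathcal J=s_0^{-2}(\Delta_\sigma+n)$. In this proof the constants in $O(\cdot)$ may depend on $t_1$ and $T_0$. The volume constraint and Lemma~\ref{lem:radial} give $\int f\,d\sigma=O(\eps^2)$. We also have $H=h_0-\mathcal Jf+O(\|f\|_{C^2}^2)$. On $[t_1,T_0]$, it follows from \eqref{Cm} and \eqref{graph} that
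\[
h=h_0+O(\eps^{3/2}),\qquad\partial_tf=\mathcal Jf+O(\eps^{3/2}).
\]
By the maximum principle, $f(\cdot,T_0)=e^{(T_0-t_1)\mathcal J}f(\cdot,t_1)+O(\eps^{3/2})$ uniformly.

The projection of $f(\cdot,t_1)$ to the spherical harmonics of degree one is $\langle a,\vartheta\rangle$, where
\begin{equation}\label{defa}
a=\frac1{\omega_{n+1}}\int_{\Sn}f(\vartheta,t_1)\,\vartheta\,d\sigma.
\end{equation}
Since $\int\vartheta\,d\sigma=0$ and $\int|\vartheta_1|\,d\sigma=2\omega_n$, Lemma~\ref{lem:radial} gives
\[
|a|\le\frac{\omega_n}{\omega_{n+1}}\osc f(\cdot,t_1)\le\frac{2\omega_n}{\omega_{n+1}}e^{\mu t_1}\eps.
\]
The operator $\mathcal J$ vanishes in degree one, and its eigenvalues in higher degrees are at most $-(n+2)/s_0^2$. As $e^{\mathcal J}$ is bounded from $L^2$ to $L^\infty$, we get
\[
|f(\vartheta,T_0)-\langle a,\vartheta\rangle|\le C_0e^{-(n+2)T_0/s_0^2}\eps+O(\eps^{3/2}),
\]
with $C_0$ independent of $t_1$ and $T_0$. Choose $T_0$ so that the first term on the right is at most $q\eps/2$, and let $o'=\exp_o(a)$. For $x=\exp_o(\rho\vartheta)\in M_{T_0}$,
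\[
\dist(o',x)=\rho-\langle a,\vartheta\rangle+O(\eps^2).
\]
Hence $|\dist(o',x)-R_0|\le q\eps$ for small $\eps$. By \eqref{Cm}, the angle between $\nu$ and the radial direction from $o'$ is $O(\eps^{3/4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sf}]
Choose $t_1\le\min\{1,\eta R_0^2\}$ and $q$ so small that
\[
\frac{2\omega_n}{\omega_{n+1}}\,\frac{e^{\mu t_1}}{1-q}\le\frac{2\omega_n}{\omega_{n+1}}+\eta.
\]
Since $q\eps_0\le\Lambda\cos(\pi/3)$, Proposition~\ref{prop:improve} can be iterated. So the solution exists for all times, and we obtain centres $o=o_0,o_1,\dots$ with
\[
\dist(o_j,o_{j+1})\le\frac{2\omega_n}{\omega_{n+1}}e^{\mu t_1}q^j\eps.
\]
They converge to a point $p_\infty$ satisfying (e), and $\dist(o_j,p_\infty)\le Cq^j\eps$.

For $t\in[jT_0+t_1,(j+1)T_0+1]$, the radial function of $M_t$ about $o_j$ differs from $R_0$ by at most $C_m(q^j\eps)^{3/4}$ in $C^m$. These intervals cover $[t_1,\infty)$. This proves (d) and, for small $\eps_*$, the assertion on the principal curvatures and (b) for $t\ge t_1$. On $[0,t_1]$, (b) follows from Propositions~\ref{prop:tilt} and~\ref{prop:curv}.
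\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eta<1$ and, by scaling, $R_0=1$. The function $\rho_0$ takes the value $1$ and satisfies $|\nabla^\sigma\rho_0|\le2\tan\theta_0$. So we may replace $\eps_0$ by $\min\{\eps_0,2\pi\tan\theta_0\}$, which is at most $\sqrt{2\pi\delta}$. Then
\[
\frac{\eps_0}{\cos\theta_0}\le\eps_0(1+\tan\theta_0)\le\sqrt{2\pi\delta}+\delta.
\]
For small $\delta$, Theorem~\ref{thm:sf} applies with $\Lambda=\frac12$.
\end{proof}

\begin{rem}[The constant in (e) is optimal]\label{rem:centre}
Let $g$ be a smooth odd function on $\Sn$ with $\max|g|<1$. Take $\rho_0=R_0+\eps g+O(\eps^2)$, where the last term is the constant that normalizes the volume. Then $\theta_0=O(\eps)$, Step~4 of Proposition~\ref{prop:tilt} applies from $t=0$, and all derivatives of $\rho_0$ are bounded uniformly in $\eps$. Hence \eqref{Cm} and Proposition~\ref{prop:improve} hold for these data with $t_1=0$. The later steps of the iteration move the centre by at most $Cq\eps$, and $q$ is arbitrary. By \eqref{defa},
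\[
\lim_{\eps\to0}\frac{r(p_\infty)}\eps=\frac1{\omega_{n+1}}\Big|\int_{\Sn}g\,\vartheta\,d\sigma\Big|.
\]
The right-hand side tends to $2\omega_n/\omega_{n+1}$ as $g\to\operatorname{sign}\vartheta_1$ in $L^1$.
\end{rem}

The approximation argument of \cite[Section 7]{CRS} now applies to steep Lipschitz graphs.

\begin{cor}[Lipschitz initial data]
Let $M_0\subset N_K^{n+1}$ be a Lipschitz radial graph satisfying \eqref{annulus}, and \eqref{angle} almost everywhere, with strict inequality in \eqref{hyp}. Then there is a smooth solution $(M_t)_{t>0}$ of the flow with $\|\rho(\cdot,t)-\rho_0\|_{L^\infty}\le C\sqrt t$, for which {\rm(d)} and {\rm(e)} hold.
\end{cor}

\begin{proof}
Let $\Psi'=1/s$. Smooth $\Psi(\rho_0)$ by the heat semigroup of $\Sn$, which does not increase Lipschitz constants, and add constants to restore the volume. This gives smooth data converging uniformly to $\rho_0$, with parameters $\eps_0+o(1)$ and $\theta_0$. By Propositions~\ref{prop:tilt} and~\ref{prop:curv} and \eqref{graph}, their flows satisfy $|A|+|\partial_t\rho|\le Ct^{-1/2}$ on $(0,1]$, with a common constant. The estimates in the proof of Theorem~\ref{thm:sf} are uniform as well. A subsequence converges smoothly for $t>0$, together with the limiting centres, and all the estimates pass to the limit.
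\end{proof}

\section{Singularities beyond the threshold}\label{sec:sing}

In this section $K=0$ and $n\ge2$, and we write $x=(y,z)\in\R^n\times\R$. The letters $c,C$ now denote positive constants depending only on $n$.

\subsection{Local comparison with cylinders}

We first show that a piece of $M_0$ which is nearly a round cylinder follows the cylinder moving with the same forcing term $h(t)$.

Let $M_t=\partial\Omega_t$, $0\le t\le t_1$, be an embedded solution of \eqref{flow}. Let either $E_t=\Omega_t$ and $\iota=1$, or $E_t=\R^{n+1}\setminus\overline{\Omega_t}$ and $\iota=-1$. Let $R>0$ solve
\[
R'=\iota h-\frac{n-1}R\qquad\text{on }[0,t_1].
\]
Let each of $\ell_1,\ell_2,\ell_3$ be of the form $\pm z+\text{const}$ or $\pm|x|+\text{const}$, and suppose that $\cK=\{\max_i\ell_i\le0\}$ is contained in $\{1\le|x|\le2\}$. Let $d$ be the distance from a finite union of rays. Assume that $d$ agrees with the distance from a single line near each point of $\cK$ where $d\le2\max R$. For $\lambda\ge1$ and $\delta\ge0$ put
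\[
\psi=\Big(\delta+\sum_{i=1}^3e^{\lambda\ell_i}\Big)\exp\Big(C_1\int_0^t(\lambda^2+h^2+R^{-2})\Big).
\]

\begin{lemma}\label{lem:cyl}
If $C_1=C_1(n)$ is large enough, the following hold for $0\le t\le t_1$.
\begin{enumerate}
\item[\rm(i)] If $d\le(1+\delta)R(0)$ on $\overline{E_0}\cap\cK$, then $d<(1+\psi)R(t)$ on $\overline{E_t}\cap\{\psi\le\frac14\}$.
\item[\rm(ii)] If $d\ge(1-\delta)R(0)$ on $\cK\setminus E_0$, then $d>(1-\psi)R(t)$ on $\{\psi\le\frac14\}\setminus E_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth odd nondecreasing function $\chi$ with $|\chi(\xi)|\le\min\{|\xi|,\frac12\}$, equal to $\xi$ for $|\xi|\le\frac13$ and constant for $\xi\ge\frac23$. Let $G=\chi(d/R-1)$. It suffices to show that $F=G-\psi$ is negative on $\overline{E_t}$ in case (i), and that $F=-G-\psi$ is negative outside $E_t$ in case (ii). This is true at $t=0$. It is always true off the interior of $\cK$, where $\psi\ge1$.

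Suppose that $F$ first vanishes on the relevant set at $(x,t)$. Then $\cL F\ge0$ there if $x\in M_t$, while $F_t\ge0$ and $DF=0$ if $x\notin M_t$. Put $B=\lambda^2+h^2+R^{-2}$. Since $|D\psi|\le\lambda\psi$ and $|D^2\psi|\le C\lambda^2\psi$, both $\psi_t$ and $\cL\psi$ are at least $(C_1-C)B\psi$.

If $\psi\ge\frac14$ or $\lambda R\psi\ge\frac12$ at $(x,t)$, then
\[
|G_t|+|h||DG|+|D^2G|\le CR^{-1}(|h|+R^{-1})\le CB\psi.
\]
By \eqref{ambient}, this is a contradiction for large $C_1$.

Otherwise $G=d/R-1$ near $(x,t)$, and $|D\psi|<1/(2R)=|DG|/2$. So $DF\ne0$, the point $x$ lies on $M_t$, and the outward normal $\iota\nu$ of $E_t$ has the direction of $DG\mp D\psi$. Therefore
\[
|\iota\nu-Dd|\le2\lambda R\psi,\qquad d=(1\pm\psi)R.
\]
The Hessian $D^2d$ has trace $(n-1)/d$, has operator norm $1/d$, and annihilates $Dd$. Thus
\begin{align*}
R\,\cL G&=-\frac dRR'+h\langle Dd,\nu\rangle-\frac{n-1}d+D^2d(\nu,\nu)\\
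&=-R'+\iota h-\frac{n-1}R+O\big(\psi(|h|+R^{-1}+\lambda R|h|+\lambda)\big).
\end{align*}
The first three terms cancel. So $|\cL G|\le CB\psi$, again a contradiction for large $C_1$.
\end{proof}

\subsection{The initial hypersurface}

We choose three small parameters in order: $\beta$ depending on $n$, then $\alpha$ depending on $n,\beta$, and finally $\eps$ depending on $n,\beta,\alpha$. Constants $C_\beta$ depend only on $n$ and $\beta$. Set
\[
L=\log\frac1\eps,\qquad w=\frac\eps L,\qquad\varrho=\frac{\alpha\eps}4,\qquad T_\eps=\alpha Lw^2,\qquad\lambda=\frac{7C_1+6}{\beta w},
\]
and $p=(0,1-\beta\eps)$. Then $\lambda^2T_\eps\le\sqrt\alpha\,L$ and $e^{-\lambda\beta\eps}=\eps^{7C_1+6}$.

Let $e_1,\dots,e_J$ be a maximal $10w$-separated subset of $\Sn\cap\{z\le1-5\beta\}$, so that $c\le Jw^n\le C$. Write $z_j=\langle x,e_j\rangle$ and $y_j=x-z_je_j$. To the unit ball we attach two subsets of the shell $S=\{1\le|x|<1+\eps\}$:
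\begin{itemize}
\item the \emph{layer} $S\cap\{z<1-3\beta\}$, from which we remove the holes
\[
\{z_j>0,\ |y_j|\le w+\sqrt\eps\,(z_j-1)\},\qquad j=1,\dots,J;
\]
\item the \emph{spike}, which is the part of $S\cap\{z>0\}$ inside the circular cone with vertex $(0,-1)$ circumscribed about $B_\varrho(p)$.
\end{itemize}
On the walls of the holes, $\langle x,\nu\rangle=(\sqrt\eps-w)/\sqrt{1+\eps}\ge\sqrt\eps/2$. On the side of the spike,
\begin{equation}\label{spike}
\langle x-p,\nu\rangle=\varrho,\qquad\langle x,\nu\rangle=\frac\varrho{2-\beta\eps},\qquad|y|=\varrho+\frac\varrho2(z-1+\beta\eps)+O(\eps^3).
\end{equation}
The other faces lie on $\{|x|=1\}$, $\{|x|=1+\eps\}$ and $\{z=1-3\beta\}$.

Fix a smooth $\zeta:\R\to[0,1]$, depending only on $\beta$, with $\zeta=0$ for $z\le1-2\beta$ and $\zeta=1$ for $z\ge1-\beta$. Define
\[
V=x-\zeta(z)p,\qquad f=\langle V,\nu\rangle.
\]
On every face $f\ge\varrho$, and $f\ge\sqrt\eps/2$ where $z\le1-\beta/4$.

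The faces meet along disjoint round $(n-1)$-spheres, near each of which the boundary is rotationally symmetric. We round off the corners of the profile curves at a scale much smaller than $\eps^4$, and call the result $M_0=\partial\Omega_0$. Up to an error as small as we wish, each new normal is a combination of the two adjacent normals with nonnegative coefficients of sum at least $1$. Hence we can arrange that, on $M_0$,
\begin{equation}\label{init}
\langle\nu,\partial_r\rangle\ge\varrho/3,\qquad f\ge\varrho-\eps^4,\qquad f\ge\sqrt\eps/3\quad\text{if }z\le1-\beta/2.
\end{equation}
Also $1\le|x|\le1+\eps$ on $M_0$, and $|M_0|\le C+CJw^{n-1}\eps\le CL$.

\begin{prop}\label{prop:sing}
The maximal existence time of the solution of \eqref{flow} starting from $M_0$ is at most $\eps^2$.
\end{prop}

For the proof, suppose that a smooth, possibly immersed, solution exists on $[0,\eps^2]$. We introduce the radii of four comparison cylinders:
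\[
W'=-h-\frac{n-1}W,\qquad a_i'=h-\frac{n-1}{a_i}\quad(i=0,1,2),
\]
\[
W(0)=w,\quad a_0(0)=\varrho-\eps^3,\quad a_1(0)=a_0(0)+4\beta\varrho\eps,\quad a_2(0)=a_0(0)+\varrho\eps/5.
\]
Let $t_*$ be the supremum of the times $t\le T_\eps$ such that, on $[0,t]$,
\begin{equation}\label{boot}
a_0>0,\qquad\frac w2<W<2w,\qquad\int_0^th^2<\sqrt\alpha\,L.
\end{equation}
The function $a_0-\int_0^th$ is monotone, so $a_0$ extends continuously to $t_*$. We have $a_0<a_1<a_2$, and their differences are nondecreasing. By the Cauchy--Schwarz inequality, $\int_0^{t_*}|h|\le\alpha^{3/4}\eps$. Since $|\cL|x||\le|h|+n/|x|$, on $[0,t_*]$ we get
\begin{equation}\label{shell}
1-\frac{\beta\eps}2\le|x|\le1+\eps+\frac{\beta\eps}2\quad\text{on }M_t,\qquad a_0\le\frac{\beta\eps}8.
\end{equation}

\subsection{Preservation of embeddedness}

\begin{lemma}
$M_t$ is embedded for $0\le t\le t_*$.
\end{lemma}

\begin{proof}
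Fix a smooth $\tilde\zeta:\R\to[0,1]$, depending only on $\beta$, with $\tilde\zeta=0$ for $z\le1-\beta$ and $\tilde\zeta=1$ for $z\ge1-\beta/2$. Put $B=w^{-2}+h^2$ and
\[
\varphi=\eps^{3/4+4\tilde\zeta(z)}\exp\Big(-C_2\int_0^tB\Big),
\]
where $C_2=C_2(n,\beta)$ is large. For small $\alpha$, the exponential factor is at least $\eps^{1/10}$ on $[0,t_*]$. We have $|D\varphi|\le C_\beta L\varphi$ and $|D^2\varphi|\le C_\beta L^2\varphi$, so $-\cL\varphi\ge(C_2-C_\beta)B\varphi$.

We claim that $f>a_0+\varphi$ on $[0,t_*)$. This holds at $t=0$ by \eqref{init}. To rule out a first point of equality, it suffices to show that at such a point
\begin{equation}\label{touch}
\cL f-a_0'\ge-C_\beta B\varphi.
\end{equation}

Suppose first that $\varphi\ge w$ there, so that $f\ge w$. From $\cL\nu=|A|^2\nu$ and \eqref{ambient},
\[
\cL f\ge|A|^2f-C_\beta(1+|A|+|h|)\ge-C_\beta(w^{-1}+|h|).
\]
As $a_0'\le|h|$ and $w^{-1}+|h|\le2Bw$, we obtain \eqref{touch}.

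If instead $\varphi<w$, then $z>1-\beta$, because $\eps^{17/20}>w$. So $V=x-p$ near the point. By \eqref{shell}, $|V|\ge\beta\eps/2$ and $f\le\beta\eps/4$. The tangential part of $V$ therefore satisfies $|V^\top|\ge\beta\eps/4$. Since $A(V^\top)=\nabla f=\nabla\varphi$, one principal curvature has modulus at most $C_\beta\varphi/w$. Lemma~\ref{lem:evol}(b), with origin $p$, gives
\[
\cL f=h+\sum_i(\kappa_i^2f-2\kappa_i)\ge h-\frac{n-1}f-\frac{C_\beta\varphi}w\ge a_0'-\frac{C_\beta\varphi}w.
\]
This proves \eqref{touch} and the claim. In particular $f\ge\varphi>0$ on $[0,t_*]$.

Suppose that a double point $x$ first appears at a time $t'\le t_*$. Both sheets are transverse to $V(x)$. For $t$ slightly less than $t'$, a short segment through $x$ in the direction $V(x)$ then meets the embedded hypersurface $M_t$ at least twice. Since $f$ has a positive lower bound, the segment leaves $\Omega_t$ at every intersection. This is impossible.
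\end{proof}

We may now use Lemma~\ref{lem:cyl} on $[0,t_*]$. We do so with the sets
\begin{align*}
\cK_0&=\{1+\beta\eps\le|x|\le1+(1-\beta)\eps,\ z\le1-4\beta\},\\
\cK_1&=\{1+\beta\eps\le z\le1+5\beta\eps,\ |x|\le2\},\\
\cK_2&=\{1+\eps/2\le z\le1+3\eps/4,\ |x|\le2\}.
\end{align*}
In each case a prime denotes the smaller set $\{\max_i\ell_i\le-\beta\eps\}$, on which $\sum_ie^{\lambda\ell_i}\le3\eps^{7C_1+6}$.

\subsection{Control of the nonlocal term by the holes}

\begin{lemma}\label{lem:holes}
We have $a_0(t_*)=0$. On $[0,t_*+\eps^{5/2}]$,
\begin{equation}\label{hbound}
|h|\le\frac Cw+k(t)\qquad\text{with}\quad\int k^2\,dt\le C.
\end{equation}
\end{lemma}

\begin{proof}
Apply both parts of Lemma~\ref{lem:cyl} to the exterior $E_t$, with $\cK=\cK_0$, $R=W$, $\delta=\eps^{1/3}$, and the rays from the origin through the $e_j$. For small $\alpha$, \eqref{boot} shows that the exponential factor in $\psi$ is at most $\eps^{-1/10}$. So $\psi\le\eps^{1/5}$ on $\cK_0'$. Within $\cK_0'$ we therefore have, for $t\le t_*$,
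\begin{equation}\label{tubes}
\{d\le(1-\eps^{1/5})W\}\subset E_t\subset\{d\le(1+\eps^{1/5})W\}.
\end{equation}
In particular, as $\eps\to0$,
\[
\operatorname{vol}(E_t\cap\cK_0')=(1+o(1))\,J\omega_nW(t)^n(1-4\beta)\eps.
\]
The sets $\Omega_t$ and $\Omega_0$ have the same volume and agree outside the shell in \eqref{shell}. The part of that shell outside $\cK_0'$ has volume at most $C\beta\eps$. Hence $|(W/w)^n-1|\le C\beta$. For small $\beta$, the bounds on $W$ in \eqref{boot} are thus still strict at $t_*$.

Next let
\[
Z=\sum_{j=1}^J\chi_1\Big(\frac{|y_j|}w\Big)\chi_2\Big(\frac{z_j-1}\eps\Big)\frac{y_j}w,\qquad\mathcal F(t)=-\int_{M_t}\langle Z,\nu\rangle\,d\mu_t.
\]
Here $\chi_1,\chi_2$ are fixed cut-off functions, equal to $1$ on $[0,3]$ and $[\frac13,\frac23]$ and supported in $[0,4]$ and $[\frac14,\frac34]$, respectively. The summands have disjoint supports in $\cK_0'$, and $|Z|\le4$, $|DZ|\le C/w$. Where $|y_j|\le3w$, the $j$-th summand has divergence $n\chi_2/w$. So \eqref{tubes} gives
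\[
\mathcal F(t)=\int_{E_t}\dv Z\ge cJw^{n-1}\eps\ge cL\qquad\text{for }t\le t_*.
\]
Whether or not $M_t$ is embedded, $\mathcal F'=-\int_{M_t}(h-H)\dv Z\,d\mu_t$. By \eqref{diss} and $|M_0|\le CL$, the variation of $\mathcal F$ on $[t_*,t_*+\eps^{5/2}]$ is at most $CL\eps^{5/4}/w=o(L)$. So $\mathcal F\ge cL$ on this interval too. The first variation formula gives
\[
-h\mathcal F=\int_{M_t}\dv_{M_t}Z\,d\mu_t+\int_{M_t}(h-H)\langle Z,\nu\rangle\,d\mu_t.
\]
Together with \eqref{diss}, this proves \eqref{hbound} with $k=CL^{-1/2}\|h-H\|_{L^2(M_t)}$.

It follows that $\int_0^{t_*}h^2\le C\alpha L+C<\sqrt\alpha\,L$. If $a_0(t_*)$ were positive, all inequalities in \eqref{boot} would be strict at $t_*$, and so $t_*=T_\eps$. But the equations for $a_0$ and $W$ would then give
\[
a_0(T_\eps)\le\varrho+\int_0^{T_\eps}h\le\varrho+w-\frac{T_\eps}{2w}=w-\frac{\alpha\eps}4<0.\qedhere
\]
\end{proof}

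\subsection{Formation and collapse of the neck}

Let $z_*=1+3\beta\eps$ and $x_*=(0,1+5\eps/8)$. Put $r_1=2a_1(t_*)$ and $r_2=a_2(t_*)/2$.

\begin{lemma}\label{lem:neck}
We have $|y|\le r_1$ on $M_{t_*}\cap\{|z-z_*|\le\beta\eps\}$, and $B_{r_2}(x_*)\subset\Omega_{t_*}$. Moreover,
\[
\alpha\beta\eps^2\le r_1\le C\beta^{1/4}r_2,\qquad r_2\le\eps^{7/5}.
\]
\end{lemma}

\begin{proof}
All integrals are over $[0,t_*]$. For $i=1,2$ we have $a_i\ge a_1(0)-a_0(0)=\alpha\beta\eps^2$ and $a_i(0)\le\eps$. Since $n\ge2$, also $(\log a_i)'\le\frac12h^2-\frac12a_i^{-2}$. Hence
\begin{equation}\label{ai}
\int a_i^{-2}\le\int h^2+2\log\frac{a_i(0)}{a_i(t_*)}\le5L.
\end{equation}

Let $m_i=a_i^2-a_0^2$. Then $m_i(0)\le\eps^3$, $m_2(0)/m_1(0)\ge1/(20\beta)$, and
\begin{equation}\label{mi}
(\log m_i)'=\frac{2h}{a_i+a_0}.
\end{equation}
By \eqref{boot} and \eqref{ai}, $\int2|h|/a_2\le2\sqrt5\,\alpha^{1/4}L\le L/5$. Therefore
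\begin{equation}\label{gap}
a_2-a_0\le\sqrt{m_2}\le\eps^{7/5}\qquad\text{on }[0,t_*].
\end{equation}
Since $a_0(t_*)=0$, this gives $r_2\le\eps^{7/5}$.

To compare $r_1$ with $r_2$, put
\[
g=\frac1{a_1}-\frac1{a_2},\qquad P=\log\frac{a_2(t_*)}{a_1(t_*)},\qquad\mathcal I=\int|h|g.
\]
We have $(\log(a_2/a_1))'\ge g^2-|h|g$, so $\int g^2\le P+\mathcal I$. By \eqref{ai} and \eqref{gap}, $\int g\le5L\eps^{7/5}\le w$. Now \eqref{hbound} gives $\mathcal I\le C+C\sqrt{P+\mathcal I}$, and hence $\mathcal I\le C+P$. On the other hand, \eqref{mi} gives $|(\log(m_2/m_1))'|\le2|h|g$. Using $a_0(t_*)=0$ again,
\[
2P=\log\frac{m_2(t_*)}{m_1(t_*)}\ge\log\frac1{20\beta}-2\mathcal I\ge\log\frac1\beta-C-2P.
\]
This proves $r_1\le C\beta^{1/4}r_2$.

Finally, apply Lemma~\ref{lem:cyl} to $E_t=\Omega_t$, with $\delta=0$ and the positive $z$-axis as the only ray. We use part (i) with $\cK_1$ and $R=a_1$, and part (ii) with $\cK_2$ and $R=a_2$. The initial conditions follow from \eqref{spike}. By \eqref{ai}, the exponential factor in $\psi$ is at most $\eps^{-7C_1}$, so $\psi\le3\eps^6$ on $\cK_1'$ and on $\cK_2'$. As $B_{r_2}(x_*)\subset\cK_2'$, the first two assertions follow.
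\end{proof}

The last step is the classical dumbbell argument (see \cite{Gr,Ec}), with barriers that tolerate the forcing term and do not require embeddedness.

\begin{proof}[Proof of Proposition~\ref{prop:sing}]
By \eqref{hbound}, the function $\mathcal E(t)=\exp\int_{t_*}^th^2$ is bounded on $[t_*,t_*+\eps^{5/2}]$ by a constant $C_3=C_3(n)\ge1$. Let
\[
t'=t_*+\frac{r_2^2}{(2n+2)C_3}\le t_*+\eps^{5/2}.
\]
On $[t_*,t']$, formula \eqref{ambient} gives
\[
\cL\big(\mathcal E|x-x_*|^2\big)\ge\mathcal E\big(h^2|x-x_*|^2-2|h||x-x_*|-2n\big)\ge-(2n+1)C_3.
\]
So $M_t$ avoids $x_*$ during this interval, and by the same argument it avoids the origin. Hence $M_{t'}$ still has winding number one about both points. Being connected, it meets the hyperplane $\{z=z_*\}$, which separates them.

Since $n\ge2$, we also have
\[
\cL\big(|y|^2/\mathcal E\big)\le\mathcal E^{-1}\big(-h^2|y|^2+2|h||y|-2(n-1)\big)\le-1/C_3.
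\]
The function $\Psi=\eps^5\mathcal E\,e^{2\lambda^2(t-t_*)}\cosh(\lambda(z-z_*))$ satisfies $\cL\Psi\ge0$, and $\Psi\ge1/(2\eps)$ where $|z-z_*|\ge\beta\eps$. By Lemma~\ref{lem:neck} and \eqref{shell}, $|y|^2\le r_1^2+\Psi$ on all of $M_{t_*}$. The maximum principle yields
\[
\frac{|y|^2}{\mathcal E}+\frac{t'-t_*}{C_3}\le r_1^2+\Psi\qquad\text{on }M_{t'}.
\]
We evaluate this at a point with $z=z_*$, where $\Psi\le2C_3\eps^5\le r_1^2$. It gives
\[
r_2^2\le(4n+4)C_3^2\,r_1^2\le C\sqrt\beta\,r_2^2.
\]
As $C$ depends only on $n$, this is a contradiction for small $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
The numbers $\beta$ and $\alpha$ are now fixed in terms of $n$. Given $\eps_0$ and $\theta_0$ with $\eps_0\tan\theta_0\ge\Gamma_n$, set
\[
\eps=\frac{12\cos\theta_0}\alpha\le\frac{12\,\eps_0}{\alpha\Gamma_n}.
\]
If $\Gamma_n$ is large, then $\eps\le\eps_0$, and $\eps$ is small enough for the construction above. The volume radius of $M_0$ lies in $[1,1+\eps]$, so \eqref{annulus} holds. Since $\varrho/3=\cos\theta_0$, condition \eqref{angle} follows from \eqref{init}. By Proposition~\ref{prop:sing} the maximal existence time is finite, and so the curvature becomes unbounded.
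\end{proof}

\end{document}
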